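\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{para}[lem]{}
\numberwithin{equation}{lem}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\FAS}{F^{\mathrm{AS}}}
\newcommand{\Fc}{F^{\mathrm{cur}}}
\newcommand{\Ft}{F^{\mathrm{tv}}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ol}{\overline}
\newcommand{\inj}{\hookrightarrow}
\renewcommand{\phi}{\varphi}
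\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\title[The Abbes-Saito formula via curves]{The Abbes-Saito formula for reciprocity sheaves via local symbols on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"ulling and Saito proved that the modulus of a section of a reciprocity sheaf is detected
by a dilatation of the diagonal. We give a short proof which uses only two facts about
reciprocity sheaves: the injectivity of restriction to a dense open subset, and the existence of
Rosenlicht-Serre symbols on curves. The proof also removes the two hypotheses of the original theorem,
namely that the divisor has normal crossing support and that a good compactification exists.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of Rosenlicht and Serre, a rational map from a curve to a commutative algebraic group
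has a modulus, which can be read off from local symbols \cite[III]{Serre}.
The reciprocity sheaves of Kahn, Saito, and Yamazaki \cite{KSY1}, \cite{KSY2} carry the notion of modulus
over to all dimensions and to many other objects, such as differential forms and characters of the fundamental group.
Let $F$ be a reciprocity sheaf over a perfect field $k$, let $X$ be a smooth $k$-scheme,
and let $R$ be an effective Cartier divisor on $X$ with complement $U$.
The sections with modulus $(X,R)$ form a subgroup
\[\tF(X,R)\subset F(U),\]
which is defined through finite correspondences and compactifications of $X$, see \ref{para:rec}.

A second way of bounding ramification comes from the work of Abbes and T.~Saito on Galois torsors \cite{AS}, \cite{TSaito}.
Blow up $X\times X$ along the diagonal copy of $R$ and delete the strict transforms of $R\times X$ and $X\times R$.
The result is a smooth scheme $P^{(R)}_X$, which contains $U\times U$ and has two projections $p_1,p_2$ to $X$. Put
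\[\FAS(X,R)=\{a\in F(U)\mid p_2^*a-p_1^*a \text{ extends to } P^{(R)}_X\}.\]
The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
For every smooth separated $k$-scheme $X$ of finite type and every effective Cartier divisor $R$ on $X$,
\[\tF(X,R)=\FAS(X,R).\]
\end{theorem}

This is the main theorem of R\"ulling and Saito in \cite[Theorem 1]{RS3}, where it is proved
for $R_\red$ a simple normal crossing divisor and under the hypothesis
\begin{enumerate}[label=$(*)$]
\item $X$ is dense and open in a smooth projective $k$-scheme $\ol X$ such that $\ol X\setminus U$ is the support of a simple normal crossing divisor.
\end{enumerate}
They can drop $(*)$ for sheaves of level at most $3$, by resolution of singularities for threefolds.
Their proof is the only earlier one we know of. It obtains both inclusions from the higher local symbols
along Par\v{s}in chains of \cite{RS2}. These come from the pairing with the cohomology of relative Milnor $K$-sheaves
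in \cite{RS1}, which in turn needs the pushforward constructed in \cite{BRS}.
It also uses the purity theorem of \cite{Saito} and the Zariski-Nagata purity theorem of \cite{RS1}.
None of these results is used below. What we take from the theory of reciprocity sheaves are the two facts stated in \ref{para:input}.

\medskip

We compare both sides of the formula with the group $\Fc(X,R)$ of sections whose Rosenlicht-Serre conductor
is bounded by $R$ on every curve over a function field, and with the group $\Ft(X,R)$ for which this is required only
on curves meeting $R$ transversally at a generic point. For proper $X$, the equality $\tF(X,R)=\Fc(X,R)$ is a reformulation of the definition.
In section \ref{sec:AS} we show
\[\Fc(X,R)\subset \FAS(X,R)\subset \Ft(X,R)\subset \Fc(X,R).\]
The main tool is Proposition \ref{prop:family}: in a family of curves, the sum of the local symbols along a divisor
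which is finite over the base is a regular section of $F$ on the base.
For the first inclusion we join $p_1$ and $p_2$ by a family of curves and write $p_2^*a-p_1^*a$ as such a sum.
For the second we compare the symbols of two uniformizers.
For the third we deform a curve to a transversal one and apply the proposition again.
Under $(*)$, the theorem follows by using the third inclusion on $\ol X$. Thus the theorem of R\"ulling and Saito is
completely proved in sections \ref{sec:review}--\ref{sec:AS}.

Section \ref{sec:AS2} removes $(*)$ by an estimate of the conductor near the boundary of an arbitrary compactification.
In section \ref{sec:app} we deduce Zariski-Nagata purity \cite{RS1} and the description of the kernel of the characteristic form
\cite[Theorem 2]{RS3}, both without a hypothesis on compactifications.

\medskip

Several steps have predecessors. The section produced by Proposition \ref{prop:family} is an analogue of the Contou-Carr\`ere symbol \cite{CC}.
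Its construction from functions congruent to $1$ at infinity follows the method of Voevodsky's standard triples \cite[Lecture 11]{MVW} and of the
$V$-pairs of \cite[\S 2]{Saito}, except that we need no good compactification of the family.
The case of the first inclusion which concerns the substitutions $t\mapsto t+ct^n$ is \cite[Proposition 3.1]{RS1}.
The change of uniformizer is a one-dimensional form of the Milnor $K$-theory computation in \cite[\S 3]{RS3}.
The third inclusion is parallel to the semicontinuity of conductors of \'etale sheaves, see \cite{Laumon}, \cite{Hu}.

\subsection*{Notations}
We fix a perfect field $k$. A \emph{function field} is a finitely generated extension $K$ of $k$.
A \emph{$K$-scheme} is separated and of finite type over $K$, and $\Sm$ is the category of smooth $k$-schemes.
A \emph{curve} is a regular connected one-dimensional $K$-scheme $C$, for some function field $K$; it need not be smooth over $K$.
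Its regular projective model is $\ol C$. For a closed point $x\in\ol C$ we write $v_x$ for the valuation and put
$U_x^{(0)}=\sO_{\ol C,x}^\times$ and $U_x^{(n)}=1+\fm_x^n$ for $n\ge 1$.

\section{Review of local symbols of reciprocity sheaves}\label{sec:review}
This section fixes the definitions and expresses the modulus condition in terms of local symbols.
Its content is standard, cf.\ \cite[III]{Serre}, \cite[\S 5]{KSY1}, \cite[\S 4]{RS}.

\begin{para}\label{para:rec}
A \emph{modulus pair} $(X,R)$ is a $k$-scheme $X$ with an effective Cartier divisor $R$ such that $U=X\setminus R$ is smooth.
Let $F$ be a Nisnevich sheaf with transfers on $\Sm$.

Suppose that $X$ is proper. For $S\in\Sm$, call a prime correspondence $Z$ from $\A^1_S$ to $U$ \emph{admissible} if
the inequality $\infty\ge R$ holds after pullback to the normalization of its closure in $\P^1_S\times X$.
Let $Z_0,Z_1$ be its restrictions to $0$ and $1$.
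Then $\tF(X,R)$ is the group of $a\in F(U)$ with $Z_0^*a=Z_1^*a$ for all $S$ and all admissible $Z$.

In general, a \emph{compactification} of $(X,R)$ is a proper modulus pair $(\ol X,\ol R+B)$, with $\ol R$ and $B$ effective Cartier divisors,
such that $X=\ol X\setminus B$ and $\ol R_{|X}=R$. One exists by \cite[Lemma 1.8.2]{KMSY}.
The group $\tF(X,R)$ is the union of the groups $\tF(\ol X,\ol R+B)$ over all compactifications.

One calls $F$ a \emph{reciprocity sheaf} if for every $U\in\Sm$, every $a\in F(U)$ lies in $\tF(X,R)$ for some proper modulus pair with $X\setminus R=U$.
From now on $F$ is a reciprocity sheaf.
\end{para}

\begin{para}\label{para:input}
A regular $K$-scheme $Y$ is the generic fiber of a morphism in $\Sm$, so $F$ and its transfers extend to such schemes by taking colimits,
see \cite[\S 2]{RS}. For $a\in F(Y)$ and $y\in Y$ we write $a(y)$ for the pullback of $a$ to the residue field of $y$. We use two known results.

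\smallskip
\emph{Injectivity} (\cite[Theorem 6]{KSY1} with \cite[Corollary 3.2.3]{KSY2}, or \cite[Theorem 3.1]{Saito}).
If $V\subset Y$ is dense and open, then $F(Y)\to F(V)$ is injective.

\smallskip
\emph{Local symbols} (\cite[\S 5.2]{KSY1}, see also \cite[\S 1.5]{IR}).
For a curve $C$ over $K$ there are bilinear maps
\[(-,-)_x\colon F(K(C))\times K(C)^\times\to F(K),\qquad x\in\ol C \text{ closed},\]
with the following properties:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $(a,\phi)_x=v_x(\phi)\Tr_{K(x)/K}(a(x))$ if $a\in F(\sO_{\ol C,x})$;
\item\label{S2} for all $a$ and $x$ there is an $n\ge 0$ with $(a,U_x^{(n)})_x=0$;
\item\label{S3} $\sum_{x}(a,\phi)_x=0$.
\end{enumerate}

We write $c_x(a)$ for the least $n$ as in \ref{S2}. It is $0$ if $a$ is regular at $x$.
For $V\subset\ol C$ dense and open, $a\in F(V)$, and $\phi\in K(C)^\times$, properties \ref{S1} and \ref{S3} give
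\begin{equation}\label{eq:rec}
\sum_{x\in\ol C\setminus V}(a,\phi)_x=-\dv_V(\phi)^*a,
\end{equation}
where the divisor of $\phi$ on $V$ is viewed as a correspondence from $\Spec K$ to $V$.
\end{para}

\begin{lem}\label{lem:etale}
Let $q\colon C'\to C$ be a morphism of curves over $K$ which is \'etale at a closed point $x'$. Put $x=q(x')$ and assume $K(x')=K(x)$.
Then $(q^*a,q^*\phi)_{x'}=(a,\phi)_x$ for all $a$ and $\phi$.
\end{lem}
\begin{proof}
We may assume that both curves are projective. Choose a dense open $V\subset C\setminus\{x\}$ with $a\in F(V)$ and put $V'=q^{-1}(V)$.
By weak approximation, choose $\psi\in K(C')^\times$ sufficiently close to $q^*\phi$ at $x'$ and to $1$ at the other points of $C'\setminus V'$.
The completions at $x$ and $x'$ agree, so $\Nm(\psi)$ is close to $\phi$ at $x$ and to $1$ at the other points of $C\setminus V$.
By \ref{S2} and \eqref{eq:rec}, the two symbols equal $-\dv_{V'}(\psi)^*q^*a$ and $-\dv_V(\Nm\psi)^*a$.
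These agree because $q_*\dv(\psi)=\dv(\Nm\psi)$.
\end{proof}

\begin{defn}\label{defn:germ}
Let $(X,R)$ be a modulus pair and $U=X\setminus R$.
A \emph{germ} in $(X,R)$ consists of a curve $C$ over a function field $K$, a closed point $x\in C$, and a $k$-morphism $\nu\colon C\to X$ sending the generic point into $U$.
We write $v_x(R)$ for the multiplicity of $\nu^*R$ at $x$ and set
\[\Fc(X,R)=\{a\in F(U)\mid c_x(\nu^*a)\le v_x(R)\text{ for all germs}\}.\]
For germs with $\nu(x)\in U$ the inequality is automatic.

If $X$ is smooth, call a germ \emph{transversal} if $\nu(x)$ is a generic point of $R$, $v_x(R_\red)=1$, and $K(x)/K$ is separable.
We define $\Ft(X,R)\supset\Fc(X,R)$ by imposing the inequality only for transversal germs.
\end{defn}

\begin{lem}\label{lem:curves}
Let $(X,R)$ be a modulus pair and $U=X\setminus R$.
\begin{enumerate}[label=(\arabic*)]
\item\label{lem:curves1} We have $\tF(X,R)\subset\Fc(X,R)$, with equality if $X$ is proper.
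\item\label{lem:curves2} If $X$ is proper, every $a\in F(U)$ lies in $\Fc(X,MR)$ for some $M\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{lem:curves1}. It suffices to treat proper $X$. Consider triples consisting of a projective curve $C$ over some $K$,
a map $\nu\colon C\to X$ with $V=\nu^{-1}(U)\ne\emptyset$, and a finite $K$-morphism $w\colon C\to\P^1_K$ with $w^*\infty\ge\nu^*R$.
In terms of $\phi=w/(w-1)$, the inequality says that $\phi\in U_x^{(v_x(R))}$ for all $x\notin V$. By \eqref{eq:rec},
\begin{equation}\label{eq:triple}
(w^*[1]-w^*[0])^*\nu^*a=\sum_{x\notin V}(\nu^*a,\phi)_x .
\end{equation}
An admissible $Z$ over a connected $S$ gives a triple over $K=k(S)$, namely the generic fiber of its normalized closure.
The left side of \eqref{eq:triple} is then the generic value of $Z_1^*a-Z_0^*a$.
Conversely, given a triple, the image of $w^{-1}(\A^1_K)$ in $\A^1_K\times U$ spreads out to an admissible $Z$ over a smooth model $S$ of $K$,
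and the left side is a multiple of that generic value.
By injectivity, $a\in\tF(X,R)$ if and only if \eqref{eq:triple} vanishes for all triples.

The vanishing clearly holds if $a\in\Fc(X,R)$. Conversely, assume it, and take a germ with $\nu(x)\in R$ and an element $u\in U_x^{(v_x(R))}$.
Extend $\nu$ to $\ol C$. Choose $\phi\ne1$ sufficiently close to $u$ at $x$ and to $1$ at the other points of $\nu^{-1}(R)$.
Then $w=\phi/(\phi-1)$ defines a triple, and \eqref{eq:triple} gives $(\nu^*a,u)_x=0$.

\ref{lem:curves2}. Choose a proper pair $(X',R')$ with $a\in\tF(X',R')$. On the closure of $U$ in $X\times X'$, the pullbacks of $R$ and $R'$
have the same support, so $R'\le MR$ there for some $M$. Every germ in $(X,R)$ lifts to this closure, and we apply \ref{lem:curves1}.
\end{proof}

\section{Local symbols in families}\label{sec:family}
In this section $K$ is a function field. The first lemma is the classical stabilization argument used to contract curves, cf.\ \cite[6.7]{BLR}.

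\begin{lem}\label{lem:lift}
Let $\ol Y$ be proper over a noetherian affine scheme $S$. Let $G\subset\ol Y$ be an effective Cartier divisor which is finite over $S$,
and let $I$ be a coherent ideal whose zero set is disjoint from $G$. Then
$H^0(\ol Y,I(mG))\to H^0(G,\sO(mG)_{|G})$ is surjective for $m\gg0$.
\end{lem}
\begin{proof}
Consider the exact sequences
\[0\to I((m-1)G)\to I(mG)\to\sO(mG)_{|G}\to0 .\]
As $G$ is affine, the maps $H^1(\ol Y,I((m-1)G))\to H^1(\ol Y,I(mG))$ are surjective.
As $H^1(\ol Y,I)$ is a noetherian $\sO(S)$-module, they are bijective for $m\gg0$. The claim follows from the long exact sequence.
\end{proof}

\begin{prop}\label{prop:family}
Let $Y\to S$ be a flat morphism of relative dimension one between connected affine smooth $K$-schemes.
Let $\Gamma=\dv(\gamma)$, $\gamma\in\sO(Y)$, be a divisor which is finite over $S$.
For $a\in F(Y\setminus\Gamma)$ and $\phi\in\sO(Y\setminus\Gamma)^\times$ there is a unique $\langle a,\phi\rangle\in F(S)$ such that
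\begin{equation}\label{eq:family}
\langle a,\phi\rangle(s)=\sum_{y\in\Gamma_s}(a_{|Y_s},\phi_{|Y_s})_y
\end{equation}
for every $s\in S$ with regular fiber $Y_s$, and in particular for the generic point $\eta$.
\end{prop}
\begin{proof}
By injectivity, an element of $F(S)$ is determined by its value at $\eta$. So it suffices to fix $s$ and to find an element which satisfies
\eqref{eq:family} at $s$ and at $\eta$. By bilinearity we may assume $\phi\in\sO(Y)$.
Choose $N\ge1$ with $N\ge c_y(a_{|C})$ for all components $C$ of $Y_s$ and of $Y_\eta$ and all closed points $y\in\ol C$.

Let $\ol Y$ be any integral projective $S$-scheme containing $Y$ as an open subscheme, and let $J$ be the ideal of $\ol Y\setminus Y$.
Put $g=\phi\gamma^N$ and $G=\dv_Y(g)$. Then $G$ has the same support as $\Gamma$. Hence it is finite over $S$, and is a Cartier divisor on $\ol Y$.
Lemma \ref{lem:lift} gives $m\ge1$ and $h,h'\in H^0(\ol Y,J^N(mG))$ with $g^mh\equiv\phi$ and $g^mh'\equiv1$ modulo $g\sO(Y)$. Thus
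\[g^m(1+h)=\phi e,\qquad g^m(1+h')=e',\qquad\text{with } e,e'\in1+\gamma^N\sO(Y).\]

Let $Z\subset Y\setminus\Gamma$ be the zero scheme of $e$ on $Y$. It is also the zero scheme of $1+h$ on $\ol Y\setminus\Gamma$, so it is closed in $\ol Y$.
Being proper and affine over $S$, it is finite over $S$.
It is also flat, because $S$ is regular and $Z$ is Cohen-Macaulay of pure dimension $\dim S$.
Hence $[Z]$ is a finite correspondence from $S$ to $Y\setminus\Gamma$ whose restriction to any $t\in S$ is $[Z_t]$.
The same holds for the zero scheme $Z'$ of $e'$. Set
\[\langle a,\phi\rangle=[Z']^*a-[Z]^*a\in F(S),\qquad \psi=\phi\,\frac{e}{e'}=\frac{1+h}{1+h'} .\]

Let $t\in\{s,\eta\}$ and let $C$ be a component of $Y_t$. At the points $y\in C\cap\Gamma$ we have $\psi/\phi\in U_y^{(N)}$.
The points $y\in\ol C\setminus C$ map to $\ol Y\setminus Y$, so there $\psi\in U_y^{(N)}$.
The divisor of $\psi$ on $Y_t\setminus\Gamma_t$ is $[Z_t]-[Z'_t]$.
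By the choice of $N$, formula \eqref{eq:rec} for $\psi$, summed over all $C$, is \eqref{eq:family} at $t$.
\end{proof}

\begin{para}\label{para:loc}
The finiteness of $\Gamma$ can be arranged locally. Let $Y\to S$ be a morphism of smooth $K$-schemes, let $\Gamma\subset Y$ be closed,
and let $x$ be an isolated point of a fiber $\Gamma_s$.
By \cite[Tag 02LK]{Stacks}, after base change to a connected Nisnevich neighborhood of $s$, there is an open $\Gamma'\subset\Gamma$
which is finite over $S$ and has $\Gamma'_s=\{x\}$.
Take a connected affine open neighborhood $Y'$ of $x$ with $Y'\cap\Gamma\subset\Gamma'$.
The image of $\Gamma'\setminus Y'$ in $S$ is closed and does not contain $s$.
Replace $S$ by an affine neighborhood of $s$ which avoids this image, and $Y$ by the part of $Y'$ above it.
Now $Y$ and $S$ are connected and affine, $\Gamma$ is finite over $S$, and $\Gamma_s=\{x\}$.
We refer to this procedure as \emph{localizing at $x$}.
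\end{para}

\section{The Abbes-Saito formula}\label{sec:AS}
From now on $X\in\Sm$, $R$ is any effective Cartier divisor on $X$, and $U=X\setminus R$.

\begin{para}\label{para:dil}
We recall the elementary properties of the dilatation $P=P^{(R)}_X$, cf.\ \cite[\S 1]{TSaito}, \cite[\S 2]{RS3}.
The diagonal copy of $R$ in $X\times X$ is locally cut out by a regular sequence which starts with an equation of $R\times X$, and likewise for $X\times R$.
So $P$ is the open subscheme of the blow-up on which $p_1^*R$ and $p_2^*R$ both equal the exceptional divisor.
The complement of this divisor in $P$ is $U\times U$.

Call two $k$-morphisms $f,g\colon S\to X$ \emph{congruent modulo $R$} if $f^{-1}(R)$ and $g^{-1}(R)$ are the same effective Cartier divisor $Z$
and $f_{|Z}=g_{|Z}$. They are then congruent modulo every effective $R'\le R$.
By the universal property of the blow-up, $(p_1,p_2)$ is the universal congruent pair. We write $(f,g)\colon S\to P$ for the induced map,
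and $\delta=(\mathrm{id},\mathrm{id})\colon X\to P$.

Suppose $X$ is affine, $R=\dv(r)$, and $z_1=r,z_2,\dots,z_m$ generate the $k$-algebra $\sO(X)$. Then $P$ is affine, and $\sO(P)$ is generated by
\begin{equation}\label{eq:coord}
p_1^*z_i,\qquad \tau_i=\frac{p_2^*z_i-p_1^*z_i}{p_1^*r}\quad(1\le i\le m),\qquad \frac1{1+\tau_1}=\frac{p_1^*r}{p_2^*r}.
\end{equation}
The map $\delta$ is the closed immersion defined by $\tau_1=\dots=\tau_m=0$.

If moreover $z\colon X\to\A^d$ is \'etale, put $\theta=zp_2-zp_1$. Then $(p_1,\theta)\colon X\times X\to X\times\A^d$ is \'etale,
and the diagonal is open in the zero scheme of $\theta$. Since blowing up commutes with \'etale base change,
$(p_1,\theta/p_1^*r)\colon P\to X\times\A^d$ is \'etale. Hence $p_1$ is smooth and $P\in\Sm$, for any $(X,R)$.
\end{para}

\begin{para}\label{para:b}
For $a\in\FAS(X,R)$, let $b_a\in F(P)$ be the extension of $p_2^*a-p_1^*a$. By injectivity it is unique, and $\delta^*b_a=0$.
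By \ref{para:dil}, a section $a\in F(U)$ lies in $\FAS(X,R)$ if and only if $g^*a-f^*a\in F(S)$ for all $S\in\Sm$ and all $f,g\colon S\to X$
which are congruent modulo $R$.
\end{para}

\begin{prop}\label{prop:first}
$\Fc(X,R)\subset\FAS(X,R)$.
\end{prop}
\begin{proof}
Let $a\in\Fc(X,R)$, let $S\in\Sm$, and let $f,g\colon S\to X$ be congruent modulo $R$.
It suffices to extend $g^*a-f^*a$ over a Nisnevich neighborhood of each $s\in f^{-1}(R)$, because these extensions glue by injectivity.
So we may assume that $S$ and $X$ are affine, that $R=\dv(r)$, and that there is an \'etale map $z\colon X\to\A^d$.
Put $\rho=f^*r$. Then $zg=zf+\rho\tau$ for some $\tau\in\sO(S)^d$.

We first join $f$ and $g$ by a family of curves. For $w\in k[T]^d$, the map
\[\lambda=zf+T\tau+T(T-\rho)w\colon\ \A^1_S\to\A^d\]
restricts to $zf$ on $T=0$ and to $zg$ on $T=\rho$. Let $H\ne0$ be a polynomial vanishing on $z(R)$.
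As $w$ varies, the $d$ coordinates of the restriction $\lambda_s$ to the fiber over $s$ run independently through infinite subsets of $k(s)[T]$.
So we can fix $w$ with $H(\lambda_s)\ne0$. Let
\[Y=\A^1_S\times_{\lambda,\A^d,z}X,\]
with projection $\nu\colon Y\to X$. Then $Y$ is \'etale over $\A^1_S$, and the divisor
\[\Gamma=\dv\big(T\,(T-\rho)\,\nu^*r\big)\]
has finite fiber over $s$. The sections $\tilde f=(0,f)$ and $\tilde g=(\rho,g)$ of $Y\to S$ send $s$ to the same point $x$.
After shrinking $Y$ around $x$, their images in $Y$ are the divisors of $T$ and of $T-\rho$.

The function $\nu^*r-\rho$ vanishes along $\tilde f$, so $\nu^*r=\rho+\alpha T$ with $\alpha\in\sO(Y)$.
Pulling back along $\tilde g$ gives $g^*r=\rho\,(1+\tilde g^*\alpha)$ near $s$.
Since $g^*r$ and $\rho$ define the same Cartier divisor, $1+\alpha$ is a unit at $x$, and we may assume that it is a unit on $Y$. Set
\begin{equation}\label{eq:phi}
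\phi=1+\frac{\nu^*r}{T-\rho}=(1+\alpha)\,\frac{T}{T-\rho}.
\end{equation}
Localize at $x$ as in \ref{para:loc}, and form $\langle\nu^*a,\phi\rangle\in F(S)$.

The generic fiber $\Gamma_\eta$ consists of the zeros of $\nu^*r$ and of the two distinct rational points $\tilde f(\eta)$ and $\tilde g(\eta)$, which map to $U$.
At a zero $y$ of $\nu^*r$, the first expression in \eqref{eq:phi} shows that $\phi\in U_y^{(v_y(R))}$. So the symbol at $y$ vanishes by the assumption on $a$.
By the second expression and \ref{S1}, the symbols at the other two points are $(f^*a)(\eta)$ and $-(g^*a)(\eta)$.
Therefore $\langle\nu^*a,\phi\rangle$ extends $f^*a-g^*a$.
\end{proof}

\begin{lem}\label{lem:second}
Let $a\in\FAS(X,R)$. Let $\nu\colon(C,x)\to X$ be a germ with $K(x)/K$ separable and $n=v_x(R)\ge1$, and let $u\in U_x^{(m)}$ with $m\ge n-1$.
Then there is a point $\xi\colon\Spec K(x)\to P$ above $\nu(x)$ with
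\[(\nu^*a,u)_x=\Tr_{K(x)/K}(\xi^*b_a).\]
If $m\ge n$, then $\xi$ factors through $\delta$, and the symbol vanishes. In particular,
\[\FAS(X,R)\subset\Ft(X,R).\]
\end{lem}
\begin{proof}
Let $t$ be a uniformizer at $x$. As $K(x)/K$ is separable, we may shrink $C$ so that $t$ and $tu$ are \'etale maps $C\to\A^1_K$.
Let $C'$ be their fiber product. Its projections $q_1,q_2\colon C'\to C$ are \'etale and satisfy
\[q_1^*t=q_2^*(tu)=:t'.\]
We have $t=tu$ on $\Spec\sO_{C,x}/\fm_x^{m+1}$, so this scheme embeds diagonally into $C'$. Let $x'$ be its point. Then $K(x')=K(x)$,
and by comparing lengths we see that the embedded scheme is the divisor $(m+1)x'$. So $q_1=q_2$ on this divisor.
After shrinking $C'$ around $x'$, the maps $f_i=\nu q_i$ are therefore congruent modulo $R$.
Let $\xi$ be the restriction of $(f_1,f_2)\colon C'\to P$ to $x'$. Lemma \ref{lem:etale} and \ref{S1} give
\[(\nu^*a,u)_x=(\nu^*a,tu)_x-(\nu^*a,t)_x=(f_2^*a-f_1^*a,t')_{x'}=\Tr_{K(x)/K}(\xi^*b_a).\]
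The functions $\tau_i$ of \eqref{eq:coord} pull back to $\fm_{x'}^{m+1-n}$. If $m\ge n$, they vanish at $\xi$, and hence $\xi^*b_a=0$ by \ref{para:b}.
\end{proof}

\begin{prop}\label{prop:third}
$\Ft(X,R)\subset\Fc(X,R)$.
\end{prop}
\begin{proof}
Let $a\in\Ft(X,R)$, let $\nu\colon(C,x)\to X$ be a germ over $K$ with $\nu(x)\in R$, and let $u\in U_x^{(v_x(R))}$.
We must show $(\nu^*a,u)_x=0$. We may assume that $C$ and $X$ are affine and connected and that $R=\dv(r)$.

We realize $C$ as a linear section. A closed immersion $C\inj\A^m_K$ gives, together with $\nu$, a closed immersion of $C$ into the smooth $K$-scheme
$W=X\times\A^m_K$. Let $\dim W=e+1$. Since $C$ is regular, it is cut out near $x$ by $e$ functions $y_1,\dots,y_e\in\sO(W)$.
Complete them to a closed immersion $y=(y_1,\dots,y_l)\colon W\inj\A^l_K$.
Let $L$ be the affine space over $K$ of linear maps $\A^l\to\A^e$, and consider
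\[\pi\colon Y=W\times_KL\longrightarrow S=\A^e_K\times_KL,\qquad (w,\Lambda)\mapsto(\Lambda y(w),\Lambda).\]
Let $\Lambda_0$ be the projection to the first $e$ coordinates and put $s=(0,\Lambda_0)$. We identify $x$ with $(x,\Lambda_0)$.
Near $x$ the fiber $Y_s$ is $C$. As $Y$ and $S$ are smooth and $\dim Y=\dim S+1$, the map $\pi$ is flat near $x$.

The generic fiber is transversal to $R$, by the usual proof of Bertini's theorem.
Indeed, as $k$ is perfect, the $e$-dimensional $K$-scheme $D=R_\red\times\A^m_K\subset W$ is generically smooth.
The map $D\times_KL\to S$ is \'etale at $(w,\Lambda)$ whenever $D$ is smooth at $w$ and $\Lambda\circ dy$ is injective on $T_wD$,
and this holds on a dense open subset. So the generic fiber of $D\times_KL\to S$ is \'etale, and it consists of generic points of $D\times_KL$.
These lie over generic points of $R$. Hence every point of $Y_\eta$ above $R$ defines a transversal germ in $(X,R)$.
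This remains true after an \'etale base change of $S$.

Write $a$ and $r$ also for their pullbacks along $Y\to X$, and put $\Gamma=\dv_Y(r)$.
After shrinking $Y$ around $x$, we can lift $u$ to a unit $\phi\in1+r\sO(Y)$.
Localize at $x$ and form $\langle a,\phi\rangle\in F(S)$. At $\eta$, every term of \eqref{eq:family} vanishes, because $a\in\Ft(X,R)$.
So $\langle a,\phi\rangle=0$ by injectivity. Its value at $s$ is $(\nu^*a,u)_x$.
\end{proof}

The last three statements and Lemma \ref{lem:curves} give the following.

\begin{thm}\label{thm:equal}
$\tF(X,R)\subset\Fc(X,R)=\FAS(X,R)=\Ft(X,R)$. \qed
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} under $(*)$]
Let $a\in\Fc(X,R)$. We must show $a\in\tF(X,R)$.
Let $\ol X$ be as in $(*)$ and let $D$ be the reduced divisor $\ol X\setminus U$.
By Lemma \ref{lem:curves}\ref{lem:curves2}, $a\in\Fc(\ol X,MD)$ for some $M$.
Let $E$ be the divisor on $\ol X$ which restricts to $R$ on $X$ and has multiplicity $M$ along the components of $D$ disjoint from $X$.
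A transversal germ in $(\ol X,E)$ is centered at the generic point of a single component, so $a\in\Ft(\ol X,E)$.
Hence $a\in\Fc(\ol X,E)$ by Proposition \ref{prop:third}.

Let $X'$ be the blow-up of $\ol X$ along $\ol X\setminus X$, with exceptional divisor $B$.
Then $(X',E_{|X'}+B)$ is a compactification of $(X,R)$, and $a$ lies in $\Fc(X',E_{|X'}+B)$.
This group equals $\tF(X',E_{|X'}+B)$ by Lemma \ref{lem:curves}\ref{lem:curves1}.
\end{proof}

\section{The Abbes-Saito formula (general case)}\label{sec:AS2}
Without $(*)$, we have to bound the conductor on germs centered at the boundary of a compactification which may be singular.
We obtain the bound by applying Theorem \ref{thm:equal} to a pullback of $b_a$.

\begin{lem}\label{lem:bound}
Assume that $X$ is affine, $R=\dv(r)$, and $z_1=r,z_2,\dots,z_m$ generate $\sO(X)$. Let $a\in\FAS(X,R)$.
There is an $N\ge 0$ such that for every curve $C$, closed point $x\in C$, and $k$-morphism $\nu\colon C\setminus\{x\}\to U$,
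\[c_x(\nu^*a)\le v_x(\nu^*r)+Nh,\qquad\text{where } h=\max\{0,-v_x(\nu^*z_1),\dots,-v_x(\nu^*z_m)\}.\]
\end{lem}
\begin{proof}
Embed $P$ into $\A^{2m+1}$ by the functions \eqref{eq:coord}. Let $\ol P$ be its closure in $\P^{2m+1}$ and $H$ the hyperplane section at infinity.
By Lemma \ref{lem:curves}\ref{lem:curves2}, $b_a\in\Fc(\ol P,MH)$ for some $M\ge1$. We show that $N=M+2$ works.

If $h=0$, then $\nu$ extends to a germ in $(X,R)$ and Theorem \ref{thm:equal} applies.
Assume $h\ge1$, and put $n=v_x(\nu^*r)$ and $l=n+h+1\ge1$.
The ring $\sO_{C,x}$ is the local ring of a connected affine $Y\in\Sm$ at the generic point of a prime divisor $E=\dv(t)$.
After shrinking $Y$, we may regard $\nu$ as a morphism $Y\setminus E\to U$ with
\[y_i:=t^h\nu^*z_i\in\sO(Y),\qquad t^{-n}\nu^*r\in\sO(Y)^\times .\]

Let $Q=P_Y^{(lE)}$, with projections $q_1,q_2$, and put $t_1=q_1^*t$. Then $\varepsilon=q_2^*t/t_1$ is a unit in $1+t_1^{l-1}\sO(Q)$, and
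$q_2^*y_i\equiv q_1^*y_i$ modulo $t_1^l$. Therefore
\[q_2^*\nu^*z_i-q_1^*\nu^*z_i=t_1^{-h}\big(\varepsilon^{-h}q_2^*y_i-q_1^*y_i\big)\in t_1^{l-1-h}\sO(Q)=t_1^n\sO(Q).\]
Consider $\mu=\nu\times\nu\colon Q\setminus\dv(t_1)\to U\times U\subset P$. We have just seen that the $\mu^*\tau_i$ are regular on $Q$,
and $\mu^*(p_1^*r/p_2^*r)$ is a unit on $Q$. So all the functions \eqref{eq:coord} pull back to $t_1^{-h}\sO(Q)$.
Consequently, a germ $(C',x')$ in $(Q,\dv(t_1))$ induces via $\mu$ a germ in $(\ol P,H)$ with $v_{x'}(H)\le h\,v_{x'}(t_1)$. Thus
\begin{equation}\label{eq:mub}
\mu^*b_a\in\Fc(Q,\dv(t_1^{Mh}))=\FAS(Q,\dv(t_1^{Mh})).
\end{equation}

Now let $S\in\Sm$ and let $f,g\colon S\to Y$ be congruent modulo $(l+Mh)E$.
The two maps $(f,g),(f,f)\colon S\to Q$ both pull $t_1$ back to $f^*t$.
On generators of $\sO(Q)$ of the form \eqref{eq:coord}, they agree modulo $f^*t^{Mh}$.
So they are congruent modulo $\dv(t_1^{Mh})$, and \eqref{eq:mub} gives
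\[g^*\nu^*a-f^*\nu^*a=(f,g)^*\mu^*b_a-(f,f)^*\mu^*b_a\in F(S).\]
Hence $\nu^*a$ lies in $\FAS(Y,(l+Mh)E)=\Fc(Y,(l+Mh)E)$. Applying this to the germ $(C,x)\to Y$, we get
$c_x(\nu^*a)\le l+Mh\le n+(M+2)h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $X$ is connected. By Theorem \ref{thm:equal} it remains to show that every $a\in\FAS(X,R)$ lies in $\tF(X,R)$.
Choose a compactification $(\ol X,\ol R+B)$. Cover $X$ by finitely many non-empty affine opens $X_j$ on which $R$ has an equation $r_j$.
Choose generators $z_{j1}=r_j,z_{j2},\dots$ of $\sO(X_j)$, and an $N$ which satisfies Lemma \ref{lem:bound} for all $j$.

Let $I_j$ be the ideal of $\ol X\setminus X_j$. The common zero set of the $I_j$ is the support of $B$.
So for $e\gg0$ and all $i,j$ we have inclusions of fractional ideals
\[\sO(-eB)\subset\sum_jI_j,\qquad z_{ji}\,I_j^e\subset\sO_{\ol X},\qquad r_j^{-1}\sO(-\ol R)\,I_j^e\subset\sO_{\ol X}.\]
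Let $\nu\colon(C,x)\to\ol X$ be a germ. By the first inclusion there is a $j$ such that $I_j\sO_{C,x}$ has valuation at most $e\,v_x(B)$.
In particular $\nu$ maps the generic point of $C$ into $X_j$. By the other two inclusions,
\[-v_x(\nu^*z_{ji})\le e^2v_x(B),\qquad v_x(\nu^*r_j)\le v_x(\ol R)+e^2v_x(B).\]
Lemma \ref{lem:bound} now gives $c_x(\nu^*a)\le v_x(\ol R)+(N+1)e^2v_x(B)$.
By Lemma \ref{lem:curves}\ref{lem:curves1}, $a\in\tF(\ol X,\ol R+(N+1)e^2B)\subset\tF(X,R)$.
\end{proof}

\section{Applications to purity and characteristic forms}\label{sec:app}
We keep the assumptions of section \ref{sec:AS}. We now know that $\tF(X,R)=\Ft(X,R)$, and the right side involves only the generic points of $R$.
This gives the Zariski-Nagata purity theorem, which is proved in \cite{RS1} under $(*)$, and in \cite[Corollary 8.6]{Saito} for smooth $R_\red$.

\begin{cor}\label{cor:ZN}
Let $a\in F(U)$. Suppose that every generic point of $R$ has a Nisnevich neighborhood $V\to X$ such that the pullback of $a$ lies in $\tF(V,R_{|V})$.
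Then $a\in\tF(X,R)$.
\end{cor}
\begin{proof}
A transversal germ $(C,x)$ lifts to one of the $V$ after replacing $C$ by a Nisnevich neighborhood of $x$.
So $a\in\Ft(X,R)$ by Lemmas \ref{lem:etale} and \ref{lem:curves}.
\end{proof}

\begin{para}
Assume that $R_\red$ has simple normal crossings. Put $D'=(R-R_\red)_\red$, with components $D_i$, and let $V_i=p_1^{-1}(D_i)\subset P$.
The $V_i$ are smooth by \ref{para:dil}. In \cite[\S 4]{RS3}, the characteristic form of $a\in\tF(X,R)$ is defined as the image of the tuple
$(b_{a|V_i})_i$ under an isomorphism. So the next statement gives \cite[Theorem 2]{RS3} without $(*)$.
\end{para}

\begin{cor}\label{cor:char}
A section $a\in\tF(X,R)$ lies in $\tF(X,R-D')$ if and only if $b_{a|V_i}=0$ for all $i$.
\end{cor}
\begin{proof}
Suppose that the restrictions vanish. Lemma \ref{lem:second} with $m=n-1$, applied to the transversal germs centered on $D'$,
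shows that $a\in\Ft(X,R-D')=\tF(X,R-D')$.
Conversely, let $a\in\tF(X,R-D')$. Then $b_a$ is the pullback of the corresponding section under $(p_1,p_2)\colon P\to P_X^{(R-D')}$.
By \eqref{eq:coord}, this map sends each $V_i$ into the diagonal $\delta(X)$, where that section vanishes.
\end{proof}

\end{document}
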